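\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-degeneracy under optimal conditions]
{Full non-degeneracy of multi-bump solutions for the Schr\"odinger equation under optimal conditions on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-bump solutions found by Wei and Yan for
\[
-\Delta u+V(|y|)u=u^p,\quad u>0\ \text{ in }\R^N,\quad u\in H^1(\R^N),
\]
where $V(r)=1+ar^{-\alpha}+P_1(r)$ near infinity and $a>0$. Let $N\ge2$, let $p>1$ be subcritical, and let $\alpha>0$ be arbitrary. If $\limsup r^{\alpha+2}|P_1|$ is below an explicit constant $\Lambda_*$, then for all large $k$ the kernel of the linearized operator in the whole of $H^1(\R^N)$ is generated by rotations, the Morse index is $2k+N-2$, and the solution is locally unique up to rotations. Non-degeneracy among symmetric functions only requires $\limsup r^{\alpha+2}|P_1|/\ln r<\Lambda_*$. We construct degenerate solutions which show that both conditions are optimal, including the constant.
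\end{abstract}

\maketitle

\section{Introduction}

This paper is about solutions with many bumps of
\begin{equation}\label{eq}
-\Delta u+V(|y|)u=u^p,\quad u>0\ \text{ in }\R^N,\quad u\in H^1(\R^N).
\end{equation}
Here $N\ge2$, $1<p<\frac{N+2}{N-2}$ (any $p>1$ if $N=2$), and $V$ is continuous, positive and tends to $1$ at infinity. The solutions are the nonzero critical points of
\[
I(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+Vu^2\bigr)-\frac1{p+1}\int_{\R^N}u_+^{p+1}.
\]
Each bump is a translate of $U$, the positive radial solution in $H^1(\R^N)$ of $-\Delta U+U=U^p$. For $j=1,\dots,k$, put
\[
n_j=\Bigl(\cos\frac{2(j-1)\pi}k,\sin\frac{2(j-1)\pi}k,0\Bigr),\qquad x_j=rn_j,\qquad W_r=\sum_{j=1}^kU(\cdot-x_j).
\]
Let $H_s$ be the space of functions which are even in $y_2,\dots,y_N$ and invariant under the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane. Suppose that
\begin{equation}\label{V}
V(r)=1+ar^{-\alpha}+O(r^{-\alpha-\gamma})\quad\text{as }r\to+\infty,\qquad a,\alpha,\gamma>0.
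\end{equation}
Wei and Yan \cite{WY} balanced the force exerted by $V$ against the interaction of neighbouring bumps and proved the following.

\medskip
\noindent{\bf Theorem A.} {\it If \eqref{V} holds with $\alpha>1$, then for all large $k$ problem \eqref{eq} has a solution $u_k\in H_s$ with $\|u_k-W_{r_k}\|_{H^1}\to0$. Here $r_k\in[r_0k\ln k,r_1k\ln k]$ for some constants $0<r_0<r_1$.}
\medskip

The existence of infinitely many positive solutions was extended to $\alpha>0$ by Wang and Zhao \cite{WZ}. For non-radial potentials, see del Pino, Wei and Yao \cite{DWY}, Zhang \cite{Z} and the references there.

To use $u_k$ in further constructions, one has to know the kernel of
\[
L_k\xi=-\Delta\xi+V(|y|)\xi-pu_k^{p-1}\xi .
\]
Guo, Musso, Peng and Yan \cite{GMPY} determined its symmetric part.

\medskip
\noindent{\bf Theorem B.} {\it Let $\alpha>\max\bigl(\frac4{p-1},2\bigr)$, $a_1>0$, and
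\begin{align}
V(r)&=1+a_1r^{-\alpha}+a_2r^{-\alpha-1}+O(r^{-\alpha-2}),\label{V1}\\
V'(r)&=-a_1\alpha r^{-\alpha-1}-a_2(\alpha+1)r^{-\alpha-2}+O(r^{-\alpha-3}).\label{V2}
\end{align}
Then $L_k$ is injective on $H_s\cap H^1(\R^N)$ for large $k$.}
\medskip

Theorem B leaves three questions. What is the kernel in the whole of $H^1(\R^N)$? Is the lower bound on $\alpha$ necessary? Is \eqref{V} alone sufficient? We answer all three. Our standing assumption is the following.

\medskip
(H): $V=1+P_0+P_1$ with $P_0\in C^2$, and there are $a>0$ and $\alpha>0$ such that
\[
P_0(r)\to0,\qquad r^{\alpha+2}P_0''(r)\to a\alpha(\alpha+1),\qquad P_1(r)=O(r^{-\alpha-2}\ln r)\quad\text{as }r\to+\infty.
\]

No derivative of $P_1$ is required. We measure its size by
\[
\Lambda=\limsup_{r\to+\infty}r^{\alpha+2}|P_1(r)|,\qquad
\Lambda_s=\limsup_{r\to+\infty}\frac{r^{\alpha+2}|P_1(r)|}{\ln r},
\]
and we compare these numbers with
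\begin{equation}\label{Lstar}
\Lambda_*=a\alpha^2\,\frac{\int_\R m}{\int_\R|m''|},\qquad\text{where } m(t)=\int_{\R^{N-1}}U^2(t,z)\,dz.
\end{equation}

By a \emph{ring} we mean a sequence $(u_k)$ of solutions of \eqref{eq}, indexed by an infinite set of positive integers, such that $\|u_k-W_{r_k}\|_{L^\infty}\to0$ and $r_k/(k\ln k)$ stays in a compact subset of $(0,\infty)$. A ring is \emph{symmetric} if $u_k\in H_s$. The solutions of Theorem A form a symmetric ring, because subcritical regularity makes $u_k-W_{r_k}$ uniformly Lipschitz.

Our main result is as follows.

\begin{theorem}\label{th1}
Assume {\rm(H)} and $\Lambda<\Lambda_*$. Then there is a symmetric ring $(u_k)_{k\ge k_0}$, and it has the following properties.
\begin{itemize}
\item[(i)] For all large $k$, the kernel of $L_k$ in $H^1(\R^N)$ has dimension $2N-3$ and equals
\[
\operatorname{span}\{y_h\partial_lu_k-y_l\partial_hu_k:\ 1\le h<l\le N\}.
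\]
\item[(ii)] For all large $k$, the Morse index of $u_k$ in $H^1(\R^N)$ is $2k+N-2$.
\item[(iii)] If $(\tilde u_k)$ is any ring, symmetric or not, then $\tilde u_k=u_k\circ R_k$ with $R_k\in SO(N)$ for large $k$.
\end{itemize}
\end{theorem}

The conclusion of Theorem B survives a remainder which is larger by a logarithm.

\begin{theorem}\label{th2}
Assume {\rm(H)} and $\Lambda_s<\Lambda_*$. Then there is a symmetric ring $(u_k)_{k\ge k_0}$, and every symmetric ring coincides with it for large $k$. Moreover, $L_k$ is injective on $H_s\cap H^1(\R^N)$ for all large $k$.
\end{theorem}

Neither of the two inequalities can be relaxed.

\begin{theorem}\label{th3}
Let $N$, $p$, $a>0$ and $\alpha>0$ be given, and let $P_0(r)=ar^{-\alpha}$ for $r\ge1$.
\begin{itemize}
\item[(i)] There is a smooth positive $V$ satisfying {\rm(H)} with $\Lambda=\Lambda_*$, such that the ring of Theorem~\ref{th2} has $\dim\ker L_k>2N-3$ for infinitely many $k$.
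\item[(ii)] There are a smooth positive $V$ satisfying {\rm(H)} with $\Lambda_s=\Lambda_*$ and a symmetric ring along which $L_k$ is never injective on $H_s\cap H^1(\R^N)$.
\end{itemize}
\end{theorem}

In terms of \eqref{V}, the picture is the same for every $\alpha>0$. If $\gamma>2$, the solutions are non-degenerate up to rotations. If $\gamma=2$, they are non-degenerate in $H_s$ but may have additional non-symmetric kernel. If $\gamma<2$, there may be symmetric rings which are degenerate even in $H_s$.

\begin{remark}
Condition \eqref{V1} gives $\Lambda_s=0$, so Theorem B holds for all $\alpha>0$ and without \eqref{V2}. If \eqref{V2} holds too, then Theorem~\ref{th1} applies. Indeed, let $\varrho$ be the remainder in \eqref{V1} and let $\tilde\varrho$ be its convolution with a fixed mollifier. Then $\tilde\varrho''$ and $\varrho-\tilde\varrho$ are $O(r^{-\alpha-3})$, so putting $\tilde\varrho$ into $P_0$ gives $\Lambda=0$.
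\end{remark}

The difficulty is a separation of scales. Up to logarithms, neighbouring bumps interact with strength $k^{-\alpha}$, and the errors in a reduction are of order $k^{-\alpha(1+\sigma)}$ for some $\sigma=\sigma(p)>0$. The smallest nonzero eigenvalues, however, are of order $k^{-\alpha-2}$. Asking the errors to be smaller than this leads to the bound on $\alpha$ in Theorem B, which also appears in \cite{DWY}. We do not make the errors smaller. We show that, when the bumps are displaced by vectors $v_j$, the error in the Hessian depends only on the sizes of $v_{j+1}-v_j$ and $v_j/k$. This gains the factor $k^{-2}$ on exactly those displacements which produce small eigenvalues. The estimate comes from differentiating a Pohozaev identity along a flow which carries each bump rigidly.

Several ingredients are taken from earlier work. Pohozaev identities are used to locate bumps in \cite{PWY} and to prove non-degeneracy in \cite{GMPY}. Letting the bumps of the ring move independently, and inverting the planar leading-order matrix modulo rotation, is the intermediate reduction of \cite{DWY}. Lemmas~\ref{lin} and~\ref{nonlin} are standard, and our formulation is close to \cite[Section 2]{Z}. For sign-changing polygonal solutions of autonomous equations, the full kernel was found by discrete Fourier analysis in \cite{MW,AMW}.

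In Section 2 we carry out the reduction without symmetry and locate the radius of a ring. Theorems~\ref{th1} and~\ref{th2} are proved in Section 3, and Theorem~\ref{th3} in Section 4.

\section{The existence problem without symmetry}

In this section only (H) is assumed. It implies $P_0\sim ar^{-\alpha}$ and $P_0'\sim-a\alpha r^{-\alpha-1}$. We may suppose that $P_0$ vanishes near $0$. We write $P=P_0+P_1$ and identify radial functions with their profiles.

We use the following known facts (\cite{GNN,K,NT}; see \cite[Lemma 3.1]{DWY}). As $t\to\infty$, $t^{(N-1)/2}e^tU(t)$ has a positive limit and $U'/U\to-1$. The operator $L_0=-\Delta+1-pU^{p-1}$ has Morse index one, and its kernel is spanned by $\partial_1U,\dots,\partial_NU$. The equation of $U$ then gives $U''/U\to1$ and $|D^lU|\le CU$ for $l\le3$.

Fix $0<r_0<\frac\alpha{2\pi}<r_1$, with $r_0$ so small and $r_1$ so large that the radii of the rings under consideration lie well inside $S_k=[r_0k\ln k,r_1k\ln k]$. For $r\in S_k$ let $x(r)=(x_1,\dots,x_k)$ and
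\[
d=2r\sin\frac\pi k,\quad \e=e^{-d}+r^{-\alpha},\quad \kappa=\min(p-1,1),\quad\sigma=\frac\kappa{16},\quad\nu=\frac\sigma{100}.
\]
Indices are taken modulo $k$, and $|i-j|$ is the cyclic distance. For $v\in(\R^N)^k$ put
\[
[v]_j=|v_{j+1}-v_j|+\frac{|v_j|}k,\qquad\|v\|^2=\sum_j[v]_j^2 .
\]
The centres of the bumps will range over
\[
\mathcal C_r=\bigl\{q\in(\R^N)^k:\ \max_j[q-x(r)]_j<1\bigr\}.
\]
Throughout, $k$ is large and the estimates are uniform in $r\in S_k$ and $q\in\mathcal C_r$. Until the proofs of the theorems, they depend on $P_1$ only through a positive lower bound for $V$ and the constant in $|P_1(t)|\le C(1+t)^{-\alpha-2}\ln(2+t)$. This will be used in Section 4.

Since $\frac2\pi|i-j|d\le|x_i-x_j|\le|i-j|d$, every $q\in\mathcal C_r$ satisfies, for $i\ne j$,
\begin{equation}\label{geo}
\tfrac35|i-j|d\le|q_i-q_j|\le|i-j|(d+1),\qquad|q_i-q_j|\ge d-1,\qquad |q_j-x_j|\le k.
\end{equation}
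Set
\[
U_j=U(\cdot-q_j),\quad W=\sum_jU_j,\quad\delta(y)=\min_j|y-q_j|,\quad\mathcal B_j=B_{d/2-2}(q_j).
\]
Let $\sum'$ denote the sum over those $j$ for which $y\notin\mathcal B_j$. For such $j$ we have $|y-q_j|\ge\max(\delta,\frac d2-2)$ and $\delta+|y-q_j|\ge d-4$. Also $\sum_je^{-\nu|y-q_j|}\le C$. Reserving the factor $e^{-\nu|y-q_j|}$ for the summation, we get
\begin{gather}
\sum_je^{-(1-5\nu)|y-q_j|}\le Ce^{-(1-\sigma/4)\delta},\label{s1}\\
\psum_je^{-(1-5\nu)|y-q_j|}\le C\min\bigl(\e^{\frac12-\sigma}e^{-\sigma\delta},\ \e^{\frac12+\sigma}e^{\kappa\delta/4}\bigr),\label{s2}\\
e^{-(1-\sigma/4)\delta}\psum_je^{-(p-10\nu)|y-q_j|}\le C\e^{1+\sigma}e^{-\sigma\delta/4},\label{s3}\\
e^{-(1-\sigma/4)\delta}\le C\e^{\frac12-\frac\sigma4}e^{-\sigma\delta/4}\quad\text{outside }\textstyle\bigcup_j\mathcal B_j.\label{s4}
\end{gather}
At every point either $|y|\ge r/4$ or $\delta\ge r/4$. Hence
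\begin{equation}\label{pot}
|D^lP_0|\le C\e k^{-l}e^{\nu\delta}\quad(l=0,1,2),\qquad|P_1|\le C\e k^{-2}e^{\nu\delta}.
\end{equation}

Let $Y$ be $\nabla U$ times a smooth radial function supported in $B_1(0)$, normalized by $\int Y\otimes\nabla U=\mathrm{Id}$. Put $Y_j=Y(\cdot-q_j)$.

\begin{lemma}\label{lin}
There are $\eta,C>0$ with the following property for large $k$. Let $\|b-pW^{p-1}\|_\infty\le\eta$, and let $\rho>0$ be such that $\ln\rho$ is $\frac12$-Lipschitz. Suppose that $\varphi\in H^1_{loc}\cap L^\infty$ and $c_j\in\R^N$ satisfy
\[
-\Delta\varphi+V\varphi-b\varphi=g+\dv G+\sum_jc_j\cdot Y_j,\qquad|g|+|G|\le\rho,\qquad\Bigl|\int\varphi Y_j\Bigr|\le\rho(q_j).
\]
Then $|\varphi(y)|+\|\nabla\varphi\|_{L^2(B_1(y))}\le C\rho(y)$ and $|c_j|\le C\rho(q_j)$. If $G=0$, then also $|\nabla\varphi(y)|+\|D^2\varphi\|_{L^2(B_1(y))}\le C\rho(y)$.
\end{lemma}

\begin{proof}
By interior estimates it suffices to bound $\varphi$ and $c_j$. Replacing $\rho$ by $\rho+t$ and letting $t\downarrow0$, we may assume that $\varphi/\rho$ is bounded. If the lemma fails, there is a sequence with $k\to\infty$ and $\eta\to0$ for which
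\[
\sup\frac{|\varphi|}\rho+\max_j\frac{|c_j|}{\rho(q_j)}=1
\]
and the data are $o(\rho)$. Choose $z$ such that either $|\varphi(z)|\ge\rho(z)/3$, or $z=q_j$ and $|c_j|\ge\rho(z)/3$. If $\delta(z)$ stays bounded, move $z$ to the nearest $q_j$. A subsequence of $\varphi(z+\cdot)/\rho(z)$ converges locally uniformly to some $\bar\varphi$ with $|\bar\varphi|\le e^{|y|/2}$, and one of two cases occurs:
\begin{itemize}
\item $L_0\bar\varphi=\bar c\cdot Y$, $\int\bar\varphi Y=0$ and $(\bar\varphi,\bar c)\ne0$;
\item $-\Delta\bar\varphi+\bar V\bar\varphi=0$ and $\bar\varphi\ne0$, where $\inf\bar V>0$ and $\bar V\to1$ at infinity.
\end{itemize}
In both cases, comparison with $Ce^{-3|y|/4}+te^{3|y|/4}$ outside a large ball shows, as $t\downarrow0$, that $\bar\varphi$ decays exponentially. This excludes the second case. In the first, testing with $\nabla U$ gives $\bar c=0$. Then $\bar\varphi\in\ker L_0$, and $\int\bar\varphi Y=0$ forces $\bar\varphi=0$, a contradiction.
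\end{proof}

Consider now the projected problem
\begin{equation}\label{proj}
-\Delta u+Vu-u_+^p=\sum_jc_j\cdot Y_j,\qquad\int uY_j=0\quad(j=1,\dots,k).
\end{equation}

\begin{lemma}\label{nonlin}
There is $\eta'>0$ such that, for large $k$, \eqref{proj} has exactly one solution $(u[q],c)$ with $\|u[q]-W\|_\infty\le\eta'$. It is a $C^1$ function of $q$ and of $V\in L^\infty$, with $u[q]\in H^2\cap W^{2,2N}$. The function $\omega=u[q]-W$ satisfies
\begin{equation}\label{om}
|\omega(y)|+|\nabla\omega(y)|+\|D^2\omega\|_{L^2(B_1(y))}\le C\e^{\frac12+\sigma}e^{-\sigma\delta(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be as in Lemma~\ref{lin} and tend to zero at infinity. The operator
\[
(\varphi,c)\mapsto\Bigl(-\Delta\varphi+V\varphi-b\varphi-\sum_jc_j\cdot Y_j,\ \Bigl(\int\varphi Y_j\Bigr)_j\Bigr)
\]
from $(H^2\cap W^{2,2N})\times\R^{Nk}$ to $(L^2\cap L^{2N})\times\R^{Nk}$ is Fredholm of index zero. It is injective by Lemma~\ref{lin}, hence invertible.

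Let $\rho=\e^{\frac12+\sigma}e^{-\sigma\delta}$. By \eqref{s1}, \eqref{s2} and \eqref{pot},
\[
0\le W^p-\sum_jU_j^p\le pW^{p-1}\psum_jU_j\le C\rho,\qquad|PW|\le C\rho,\qquad\Bigl|\int WY_j\Bigr|\le C\rho(q_j).
\]
The nonlinear term $(W+\omega)_+^p-W^p-pW^{p-1}\omega$ is $O(|\omega|^{1+\kappa})$, and its derivative in $\omega$ is $O(|\omega|^\kappa)$. So for a large constant $K$, the contraction principle applies in $\{\omega\in C(\R^N):|\omega|\le K\rho\}$ with the sup norm. This gives a solution satisfying \eqref{om}.

The difference of two solutions which are $\eta'$-close to $W$ solves the homogeneous problem of Lemma~\ref{lin} with an admissible $b$, and so it vanishes. The $C^1$ dependence follows from the implicit function theorem.
\end{proof}

By uniqueness, $u[q]$ does not depend on the labelling of the points, and $u[Rq]=u[q]\circ R^{-1}$ for orthogonal $R$. Define
\[
F(q)=I(u[q]),\qquad\mathcal F(r)=F(x(r)),\qquad M_j=\int Y_j\otimes\nabla u[q]=\mathrm{Id}+o(1).
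\]
Let $\xi_v=\partial_vu[q]$ be the derivative with respect to $q$ in the direction $v$. Differentiating the constraints in \eqref{proj} and integrating by parts, we find
\begin{equation}\label{DF}
\int\xi_vY_j=-M_jv_j,\qquad DF(q)[v]=-\sum_jc_j\cdot M_jv_j.
\end{equation}
Thus $F\in C^2$, and $q$ is critical exactly when $c=0$. By the maximum principle, this means that $u[q]$ solves \eqref{eq}. For $q=x(r)$, symmetry gives $u[q]\in H_s$ and $c_j=\bar c(r)n_j$ with $\bar c(r)\in\R$, so that
\begin{equation}\label{rad}
\mathcal F'(r)=-\bar c(r)\sum_jn_j\cdot M_jn_j .
\end{equation}
In particular, $x(r)$ is critical for $F$ whenever $\mathcal F'(r)=0$.

\begin{lemma}\label{centres}
If $(u_k)$ is a ring, then $u_k=u[q]$ for large $k$, where $q$ is a critical point of $F$ and $\max_j|q_j-r_kn_j|\to0$. If the ring is symmetric, then $q=x(r)$ for some $r$.
\end{lemma}

\begin{proof}
The maps $z\mapsto\int u_k(y)Y(y-r_kn_j-z)\,dy$ converge in $C^1(B_1(0))$, uniformly in $j$, to $z\mapsto\int U(y+z)Y(y)\,dy$. The limit vanishes at $0$, with derivative $\mathrm{Id}$. So each map has a unique zero $z_j$ near $0$, and $\max_j|z_j|\to0$. Take $q_j=r_kn_j+z_j$ and apply Lemma~\ref{nonlin}. The last assertion follows from the uniqueness of $z_j$.
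\end{proof}

Next we extend a displacement $v$ to a vector field. Let $\Omega_j=\{y:|y-q_j|=\delta(y)\}$, and let $X_v$ be the convolution of $\sum_jv_j1_{\Omega_j}$ with a fixed mollifier supported in $B_1(0)$. Then $X_v=v_j$ in $\mathcal B_j$. With
\[
\hat v(y)=e^{5\nu\delta(y)}\sum_l[v]_le^{-\nu|y-q_l|},
\]
we have
\begin{equation}\label{X}
|X_v-v_j|\le Ce^{5\nu|y-q_j|}\hat v,\qquad k^{-1}|X_v|+|DX_v|+|D^2X_v|\le C\hat v.
\end{equation}
Indeed, if $\Omega_i$ meets $B_1(y)$, then $|q_i-q_j|\le2|y-q_j|+2$. For $l$ on the shorter arc between $i$ and $j$, \eqref{geo} gives $|q_l-q_j|\le2|q_i-q_j|$, and so $|y-q_l|\le5|y-q_j|+4$. Summing along the arc,
\[
|v_i-v_j|\le Ce^{5\nu|y-q_j|}\sum_l[v]_le^{-\nu|y-q_l|}.
\]
This gives the first bound. The second follows by choosing $q_j$ nearest to $y$. Since $10\nu\le\sigma/4$, direct integration and the Cauchy--Schwarz inequality give
\begin{equation}\label{int}
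\int e^{-\sigma\delta/4}\hat w\le C\sum_j[w]_j,\qquad\int e^{-\sigma\delta/4}\hat v\hat w\le C\|v\|\|w\|.
\end{equation}

We will compare $F$ with
\[
F_0(q)=\sum_j\Phi(q_j)-\sum_j\Psi(q_{j+1}-q_j),\qquad F_1(q)=\sum_j\Phi(q_j)-\sum_{i<j}\Psi(q_i-q_j),
\]
where $\Phi$ and $\Psi$ are the radial functions
\[
\Phi(x)=\frac12\int P(y)U^2(y-x)\,dy,\qquad\Psi(x)=\int U^p(y)U(y+x)\,dy.
\]
We have $U(y+tn_1)/U(t)\le C(1+|y|)^{(N-1)/2}e^{|y|}$. By dominated convergence, $\Psi^{(l)}(t)/U(t)\to(-1)^l\int U^pe^{-y_1}$ for $l\le2$. Thus, for some $C_U>0$,
\begin{equation}\label{T}
T(t):=-\Psi'(t)=(C_U+o(1))t^{-\frac{N-1}2}e^{-t},\qquad\Psi''(t)=(1+o(1))T(t).
\end{equation}

To differentiate $\Phi$, we let the derivatives fall on $P_0$ in the first part and on $U^2$ in the second. The contribution of $P_1$ to $\Phi''(t)$ is $\frac12\int P_1(|y+tn_1|)\partial_1^2(U^2)(y)\,dy$. The region $|y|>t^{1/4}$ is negligible. In the rest we replace $y_1$ by the variable $s=|y+tn_1|-t=y_1+O(t^{-1/2})$, with Jacobian $1+O(t^{-1/2})$. The resulting error is $O(t^{-\alpha-5/2}\ln t)$. With $A=\frac{a\alpha}2\int U^2$, we obtain $\Phi'(t)=-(A+o(1))t^{-\alpha-1}$ and
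\begin{equation}\label{mu}
\mu(t):=-\frac{t\Phi''(t)}{\Phi'(t)}=(1+o(1))\Bigl(\alpha+1+\frac{t^{\alpha+2}}{2A}\int_{-t}^\infty P_1(t+s)m''(s)\,ds\Bigr)+o(1).
\end{equation}
In particular $\mu(t)=O(\ln t)$. Note also that $\Lambda_*=2A\alpha/\int|m''|$.

The following identity is of Pohozaev type.

\begin{lemma}\label{poh}
Let $Z$ be a smooth vector field, bounded together with its derivatives, such that $Z=w_j$ in $B_1(q_j)$. Put $u=u[q]$, $\Gamma=u^2-\sum_jU_j^2$ and
\[
\mathcal Q(\varphi)=\nabla\varphi\cdot(DZ)\nabla\varphi-\tfrac12(|\nabla\varphi|^2+\varphi^2)\dv Z.
\]
Then $D(F_1-F)(q)[w]=\int(g_1+g_2+g_3+P_1g_4)$, where
\begin{align*}
g_1&=\mathcal Q(u)-\mathcal Q(W)+\Bigl(\frac{u_+^{p+1}}{p+1}-\frac12P_0u^2\Bigr)\dv Z,\\
g_2&=\sum_jU_j^p(Z-w_j)\cdot\nabla W,\\
g_3&=-\frac12\nabla P_0\cdot\Bigl(\Gamma Z+\sum_jU_j^2(Z-w_j)\Bigr),\\
g_4&=\frac12Z\cdot\nabla\Gamma+\sum_jU_j(Z-w_j)\cdot\nabla U_j.
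\end{align*}
\end{lemma}

\begin{proof}
For $\varphi\in H^2$ we have $\int(-\Delta\varphi+\varphi)Z\cdot\nabla\varphi=\int\mathcal Q(\varphi)$. Testing \eqref{proj} with $Z\cdot\nabla u$ and using \eqref{DF}, we get
\[
-DF[w]=\int\Bigl(\mathcal Q(u)+\frac{u_+^{p+1}}{p+1}\dv Z+Pu\,Z\cdot\nabla u\Bigr).
\]
Testing $-\Delta W+W=\sum_jU_j^p$ with $Z\cdot\nabla W$ gives
\[
\int\mathcal Q(W)=\int g_2+\sum_j\sum_{i\ne j}w_j\cdot\nabla\Psi(q_j-q_i).
\]
Therefore $DF_1[w]=\int\bigl(g_2-\mathcal Q(W)-P\sum_jU_jw_j\cdot\nabla U_j\bigr)$. In the sum of the two expressions, the terms containing $P$ add up to $\int Pg_4$. An integration by parts gives $\int P_0g_4=\int\bigl(g_3-\frac12P_0u^2\dv Z\bigr)$.
\end{proof}

Take $Z=X_w$ and set $\mathcal E=\e^{1+\sigma/2}e^{-\sigma\delta/4}$. Bounds for expressions containing $D^2\omega$, or the function $\nabla\dot\omega$ of Section 3, are meant in $L^2(B_1(y))$. These functions only enter linearly, and our weights are comparable on unit balls, so this makes no difference after integration.

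The term $g_1$ vanishes in $\bigcup_j\mathcal B_j$. Each term of $\mathcal Q(u)-\mathcal Q(W)$ contains $\omega$ or $\nabla\omega$. So by \eqref{s1}, \eqref{s4}, \eqref{pot} and \eqref{om},
\[
|g_1|\le C\bigl(\e^{1+\frac{3\sigma}4}+\e^{(p+1)(\frac12-\frac\sigma4)}+\e^{2-\frac\sigma2}\bigr)e^{-\sigma\delta/4}\hat w.
\]
The sums in $g_2,g_3,g_4$ reduce to $\sum'$, and $g_2$ is estimated by \eqref{s3} and \eqref{X}. Next, $\Gamma=\omega(2W+\omega)+\sum_{i\ne j}U_iU_j$, and $y$ cannot lie in both $\mathcal B_i$ and $\mathcal B_j$. So \eqref{s2} and \eqref{om} give $|\Gamma|+|\nabla\Gamma|+|D^2\Gamma|\le C\e^{\frac12-\sigma}e^{-\sigma\delta}$. Using \eqref{pot} and \eqref{X} once more, we arrive at
\begin{equation}\label{g}
|g_1|+|g_2|+|g_3|+|P_1g_4|\le C\mathcal E\hat w,\qquad|g_4|+|\nabla g_4|\le Ck\,\e^{\frac12-\sigma}e^{-\sigma\delta}\hat w.
\end{equation}
The difference $F_1-F_0$ only involves pairs with $|i-j|\ge2$. By \eqref{geo}, \eqref{T} and $\sum_{l\ge2}l^2e^{-3ld/5}\le C\e^{6/5}$,
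\begin{equation}\label{far}
|D(F_1-F_0)[w]|\le C\e^{6/5}\sum_j[w]_j,\qquad|D^2(F_1-F_0)[v,w]|\le C\e^{6/5}\|v\|\|w\|.
\end{equation}
Together with \eqref{int}, these estimates prove
\begin{equation}\label{grad}
|D(F-F_0)(q)[w]|\le C\e^{1+\sigma/2}\sum_j[w]_j.
\end{equation}

We can now locate the radius. Let $n=(n_1,\dots,n_k)$, so that $\sum_j[n]_j\le C$. Suppose that $\max_j[q-x(r)]_j\to0$. Since $d$ is comparable to $\ln k$, \eqref{grad} and the expansions of $\Phi'$ and $T$ give
\begin{equation}\label{bal}
\begin{split}
DF(q)[n]&=(2\pi+o(1))T(d)-(A+o(1))kr^{-\alpha-1}\\
&=\frac{2\pi A}{d\,r^\alpha}\Bigl((1+o(1))e^{\chi(r)}-1+o(1)\Bigr),\qquad e^{\chi(r)}:=\frac{C_U}Ar^\alpha d^{\frac{3-N}2}e^{-d}.
\end{split}
\end{equation}
On $S_k$ we have $\chi'=-(2\pi+o(1))/k$ and $\chi=\alpha\ln k-2\pi r/k+o(\ln k)$. So $\chi$ has a unique zero $\bar r_k\sim\frac\alpha{2\pi}k\ln k$, which depends on $V$ only through $a$ and $\alpha$. By \eqref{bal} there are $\eta_k\to0$ such that, on $S_k$,
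\begin{equation}\label{sign}
\mathcal F'(r)>0\ \text{ if }r\le\bar r_k-\eta_kk,\qquad\mathcal F'(r)<0\ \text{ if }r\ge\bar r_k+\eta_kk.
\end{equation}
We call a sequence of configurations $q$ \emph{balanced} if $\max_j[q-x(\bar r_k)]_j\to0$.

\begin{proposition}\label{exist}
Under {\rm(H)} there is a symmetric ring $(u_k)_{k\ge k_0}$. For every ring, the configurations $q$ of Lemma~\ref{centres} are balanced.
\end{proposition}

\begin{proof}
By \eqref{sign}, $\mathcal F'$ has a zero, and \eqref{rad} gives the first assertion. For any ring, \eqref{bal} gives $\chi(r_k)\to0$. Hence $r_k=\bar r_k+o(k)$, which is the second assertion.
\end{proof}

\section{The non-degeneracy of the solutions}

We first pass from the linearized operator to the Hessian of $F$. Write $u=u[q]$ and $L=-\Delta+V-pu_+^{p-1}$.

\begin{lemma}\label{spec}
Let $q$ be a critical point of $F$. Then $v\mapsto\xi_v$ is an isomorphism from $\ker D^2F(q)$ onto the kernel of $L$ in $H^1(\R^N)$. The Morse index of $L$ equals $k$ plus that of $D^2F(q)$.
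\end{lemma}

\begin{proof}
Let $E=\{\varphi\in H^1:\int\varphi Y_j=0\text{ for all }j\}$. By \eqref{DF}, the map $v\mapsto\xi_v$ is injective and its range is a complement of $E$. Since $c=0$, differentiating \eqref{proj} gives $L\xi_v=\sum_j\partial_vc_j\cdot Y_j$. Hence
\[
\langle L\xi_v,\varphi\rangle=0\quad(\varphi\in E),\qquad\langle L\xi_v,\xi_w\rangle=D^2F(q)[v,w].
\]
A null vector of the form of $L$ on $E$ therefore lies in $\ker L$. It is bounded, and so it vanishes by Lemma~\ref{lin}. It remains to show that the index on $E$ is $k$.

Take a radial $\zeta\in C_c^\infty$ with $\langle L_0\zeta,\zeta\rangle<0$. The functions $\zeta(\cdot-q_j)$ lie in $E$ and have disjoint supports. So the index is at least $k$.

As $L_0$ has index one, its form is nonnegative on $\{\int\varphi L_0\zeta=0\}$ and vanishes there only on $\ker L_0$. It is thus positive definite on $\{\int\varphi L_0\zeta=0,\ \int\varphi Y=0\}$. It is coercive there, being a compact perturbation of the $H^1$ norm. Choose $\psi_0,\dots,\psi_k$ with $\sum\psi_j^2=1$ and $|\nabla\psi_j|\le C/d$, where for $j\ge1$ the function $\psi_j$ equals $1$ in $B_{d/5}(q_j)$ and is supported in $B_{d/3}(q_j)$. If $\varphi\in E$ is orthogonal to the $k$ functions $(L_0\zeta)(\cdot-q_j)$, then
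\[
\langle L\varphi,\varphi\rangle=\sum_{j=0}^k\Bigl(\langle L(\psi_j\varphi),\psi_j\varphi\rangle-\int|\nabla\psi_j|^2\varphi^2\Bigr)\ge\bigl(C^{-1}-o(1)\bigr)\int\varphi^2 .
\]
So the index is at most $k$.
\end{proof}

Now let $q\in\mathcal C_r$ be arbitrary and fix $v\ne0$. We move the centres along $q+tv$, keeping $X_v$, $\delta$ and $\mathcal B_j$ as they are at $t=0$. For a function $g$ of $(t,y)$, put
\[
\dot g=(\partial_tg+X_v\cdot\nabla g)\big|_{t=0}.
\]
The dot obeys the product and chain rules, and
\begin{equation}\label{rules}
(\partial_hg)^{\cdot}=\partial_h\dot g-\partial_hX_v\cdot\nabla g,\qquad\frac d{dt}\Big|_{t=0}\int g=\int(\dot g+g\dv X_v).
\end{equation}
We have $\dot Y_j=0$, and $\dot U_j=(X_v-v_j)\cdot\nabla U_j$ vanishes in $\mathcal B_j$. By \eqref{X},
\begin{equation}\label{Udot}
\sum_j\bigl(|\dot U_j|+|\nabla\dot U_j|\bigr)\le C\hat v\psum_je^{-(1-5\nu)|y-q_j|}.
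\end{equation}

\begin{lemma}\label{omdot}
We have $|\dot\omega(y)|+\|\nabla\dot\omega\|_{L^2(B_1(y))}\le C\rho(y)$, where $\rho=\e^{\frac12+\sigma}e^{-\sigma\delta/2}\hat v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nonlin}, $\dot\omega\in H^1\cap L^\infty$. Apply the dot, in the sense of distributions, to
\[
-\Delta\omega+\omega=u_+^p-\sum_jU_j^p-Pu+\sum_jc_j\cdot Y_j.
\]
With $X=X_v$, this gives
\begin{align*}
L\dot\omega={}&p\sum_j(u_+^{p-1}-U_j^{p-1})\dot U_j\\
&-P\dot W-uX\cdot\nabla P_0+P_1\dv(uX)-\dv(P_1uX)\\
&+\Delta X\cdot\nabla\omega-2\sum_h\partial_h(\partial_hX\cdot\nabla\omega)+\sum_j\partial_vc_j\cdot Y_j.
\end{align*}
We claim that, apart from the last sum, the right side is $g+\dv G$ with $|g|+|G|\le C\rho$. For the first line, use $u_+^{p-1}+U_j^{p-1}\le C(e^{-\kappa\delta/2}+\e^{\kappa/2})$, \eqref{Udot} and both bounds in \eqref{s2}. They give the estimate
\[
C\hat v\bigl(\e^{\frac12+\sigma}e^{-\kappa\delta/4}+\e^{\frac12+7\sigma}e^{-\sigma\delta}\bigr)\le C\rho.
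\]
For the second line, use \eqref{pot}, \eqref{X}, \eqref{Udot} and $|u|+|\nabla u|\le Ce^{-\sigma\delta}$. For the third, use \eqref{om} and \eqref{X}.

Finally, \eqref{DF} says that $\int\dot uY_j=0$. So $|\int\dot\omega Y_j|=|\int\dot WY_j|\le C\rho(q_j)$, by \eqref{s2} and \eqref{Udot}. Since $\ln\rho$ is $\frac12$-Lipschitz, Lemma~\ref{lin} applies.
\end{proof}

The next estimate is the key to all three theorems.

\begin{proposition}\label{hess}
For $q\in\mathcal C_r$ and all $v,w$,
\[
|D^2(F-F_0)(q)[v,w]|\le C\e^{1+\sigma/2}\|v\|\|w\|.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{poh} at $q+tv$ with $Z=X_w-t(X_v\cdot\nabla)X_w$. This field equals $w_j$ in $\mathcal B_j$, and $\dot Z=0$. The functions $g_1,\dots,g_4$ lie in $W^{1,1}$ and are differentiable in $t$ with values in $L^1$. By \eqref{rules},
\begin{equation}\label{D2}
D^2(F_1-F)[v,w]=\sum_{i=1}^3\int(\dot g_i+g_i\dv X_v)+\int P_1(\dot g_4-X_v\cdot\nabla g_4).
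\end{equation}
We show that all the integrands are $O(\mathcal E\hat v\hat w)$. For the terms without a dot, this follows from \eqref{g}, \eqref{X} and \eqref{pot}.

The function $\dot g_1$ vanishes in $\bigcup_j\mathcal B_j$. Outside this set, \eqref{rules}, \eqref{Udot}, \eqref{s1}, \eqref{s4} and Lemma~\ref{omdot} give
\begin{gather*}
|\dot W|+|(\nabla W)^\cdot|\le C\e^{\frac12-\frac\sigma4}e^{-\sigma\delta/4}\hat v,\qquad
|\dot\omega|+|(\nabla\omega)^\cdot|\le C\e^{\frac12+\sigma}e^{-\sigma\delta/4}\hat v,\\
|(DZ)^\cdot|\le C\hat v\hat w,\qquad|\dot P_0|=|X_v\cdot\nabla P_0|\le C\e e^{\nu\delta}\hat v.
\end{gather*}
So putting a dot on any factor of $g_1$ multiplies the bound for $g_1$ by $C\hat v$. Hence $|\dot g_1|\le C\mathcal E\hat v\hat w$.

Next, $|(\nabla W)^\cdot|\le Ce^{-(1-\sigma/4)\delta}\hat v$ everywhere. By \eqref{X} and \eqref{s3},
\[
|\dot g_2|\le C\hat v\hat w\,e^{-(1-\sigma/4)\delta}\psum_je^{-(p-10\nu)|y-q_j|}\le C\mathcal E\hat v\hat w.
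\]

Finally, $\dot\Gamma=2u(\dot W+\dot\omega)-2\sum_jU_j\dot U_j$. By \eqref{s2}, \eqref{Udot} and Lemma~\ref{omdot},
\[
|\dot\Gamma|+|(\nabla\Gamma)^\cdot|\le C\e^{\frac12-\sigma}e^{-\sigma\delta/2}\hat v.
\]
The dots of the sums over $j$ in $g_3$ and $g_4$ obey the same bound multiplied by $\hat w$. Moreover $|(\nabla P_0)^\cdot|=|D^2P_0\,X_v|\le C\e k^{-1}e^{\nu\delta}\hat v$. Since $|Z|\le Ck\hat w$, we get
\[
|\dot g_3|+|P_1\dot g_4|\le C\e^{\frac32-\sigma}e^{(\nu-\sigma/2)\delta}\hat v\hat w\le C\mathcal E\hat v\hat w.
\]
The proposition follows from \eqref{D2}, \eqref{int} and \eqref{far}.
\end{proof}

From now on $q$ is balanced, and $d$, $\e$ and $T=T(d)$ are evaluated at $r=\bar r_k$. Put $\theta=\pi/k$ and $s_k=2\sin\theta=d/r$. Since $\chi(\bar r_k)=0$,
\begin{equation}\label{sizes}
Ar^{-\alpha-2}=(1+o(1))\frac Tds_k^2,\qquad d=(\alpha+o(1))\ln r,\qquad\e^{1+\sigma/2}=o\Bigl(\frac Td\Bigr).
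\end{equation}
Let $n_j^\perp$ be $n_j$ rotated by $\pi/2$ in the $(y_1,y_2)$-plane, and let $e_j=(n_{j+1}-n_j)/s_k$. We write
\[
v_j=v_j'+z_j,\qquad v_j'=\lambda_jn_j+\tau_jn_j^\perp,\qquad z_j\in\{0\}\times\R^{N-2}.
\]
The elongation of the $j$-th side of the polygon is
\begin{equation}\label{ell}
\ell_j=e_j\cdot(v_{j+1}-v_j)=(\tau_{j+1}-\tau_j)\cos\theta+(\lambda_{j+1}+\lambda_j)\sin\theta.
\end{equation}
The vector $q_{j+1}-q_j$ has length $d+o(1)$ and direction $e_j+o(1/d)$. So \eqref{T} gives
\[
-D^2\Psi(q_{j+1}-q_j)[h,h]=\frac Td\Bigl((1+o(1))|h|^2-(1+o(1))d\,(e_j\cdot h)^2\Bigr).
\]
Similarly, $q_j$ has length $(1+o(1))r$ and direction $n_j+o(1/d)$, and $\mu(|q_j|)=O(d)$. By \eqref{sizes},
\[
D^2\Phi(q_j)[v_j,v_j]=\frac Tds_k^2\bigl(\mu_j\lambda_j^2-\tau_j^2-|z_j|^2+o(|v_j|^2)\bigr),\qquad\mu_j=(1+o(1))\mu(|q_j|).
\]
Proposition~\ref{hess} now yields
\begin{equation}\label{form}
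\begin{split}
\frac dTD^2F(q)[v,v]=\sum_j\Bigl(&|v_{j+1}-v_j|^2-(1+o(1))d\,\ell_j^2\\
&+s_k^2\bigl(\mu_j\lambda_j^2-\tau_j^2-|z_j|^2\bigr)\Bigr)+o(\|v\|^2).
\end{split}
\end{equation}

Let $\mathcal K=\{(\Theta n_j)_j:\Theta\text{ skew-symmetric}\}$. It consists of those $v$ for which $\lambda=0$, $\tau$ is constant, and $z$ contains only the discrete Fourier modes $\pm1$. So $\dim\mathcal K=2N-3$. Its Euclidean orthogonal complement $\mathcal K^\perp$ consists of those $v$ for which $\sum\tau_j=0$ and $z$ has no modes $\pm1$. Define
\begin{align*}
\mathcal V_-&=\{v\in\mathcal K^\perp:\ \lambda_j\text{ and }z_j\text{ do not depend on }j\},\\
\mathcal V_+&=\{v\in\mathcal K^\perp:\ \ell_j=0\text{ for all }j,\ \textstyle\sum_jz_j=0\}.
\end{align*}
Then $\dim\mathcal V_-=k+N-2$. Let $\mathbf e=(n_1,\dots,n_1)\in\mathcal V_+$ be a translation of the polygon in its plane.

\begin{lemma}\label{split}
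We have $\mathcal K^\perp=\mathcal V_-\oplus\mathcal V_+$. Suppose that $q$ is balanced and the $\mu_j$ are uniformly bounded, and fix $\beta>0$. Then, for large $k$:
\begin{itemize}
\item[(a)] $D^2F(q)$ is negative definite on $\mathcal V_-$;
\item[(b)] if all $\mu_j\ge1+\beta$, it is positive definite on $\mathcal V_+$;
\item[(c)] if all $\mu_j\le1-\beta$, it is negative definite on $\mathcal V_-\oplus\R\mathbf e$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $c$ denotes positive constants independent of $k$. Taking differences multiplies the modulus of the $l$-th Fourier coefficient by $2|\sin l\theta|$.

Let $v\in\mathcal V_-$. Then $\sum(\tau_{j+1}-\tau_j)^2\ge s_k^2\sum\tau_j^2$ and $|v'_{j+1}-v'_j|\le|\tau_{j+1}-\tau_j|+s_k(|\tau_j|+|\lambda_j|)$. So by \eqref{ell},
\[
\sum_j\ell_j^2=\cos^2\theta\sum_j(\tau_{j+1}-\tau_j)^2+s_k^2\sum_j\lambda_j^2\ge c\|v'\|^2.
\]
Hence $v\mapsto(\ell,\sum z_j)$ maps $\mathcal V_-$ isomorphically onto $\R^{k+N-2}$. Its kernel in $\mathcal K^\perp$ is $\mathcal V_+$, which proves the splitting. Moreover, the sum in \eqref{form} is at most $(C-cd)\|v'\|^2-c\|z\|^2$. This proves (a).

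Adding $t\mathbf e$ to $v\in\mathcal V_-$ changes neither $v_{j+1}-v_j$ nor $\ell_j$. For $\mathbf e$ itself, $\sum\lambda_j^2=\sum\tau_j^2=k/2$. So in case (c), the sum in \eqref{form} at $v+t\mathbf e$ is at most
\[
(C-cd)\|v'\|^2-c\|z\|^2+C\|v'\|\|t\mathbf e\|-c\beta\|t\mathbf e\|^2.
\]
Since $d\to\infty$, (c) follows.

Let $v\in\mathcal V_+$. By \eqref{ell}, the Fourier coefficients of $\tau$ and $\lambda$ satisfy
\[
\cos\theta\,|\sin l\theta|\,|\tilde\tau_l|=\sin\theta\,|\cos l\theta|\,|\tilde\lambda_l|.
\]
For $1\le l\le k-1$ we have $|\sin l\theta|\ge\sin\theta$ and $|\cos l\theta|\le\cos\theta$, so $|\tilde\tau_l|\le|\tilde\lambda_l|$. As $\tilde\tau_0=0$, we get $\sum\tau_j^2\le\sum\lambda_j^2$. Since $z$ has no modes $0,\pm1$, we also have $\sum|z_{j+1}-z_j|^2\ge3s_k^2\sum|z_j|^2$. In case (b), the sum in \eqref{form} is therefore at least
\[
\sum_j\Bigl(|v'_{j+1}-v'_j|^2+\frac\beta2s_k^2|v_j'|^2+\frac13|z_{j+1}-z_j|^2+s_k^2|z_j|^2\Bigr)\ge c\min(\beta,1)\|v\|^2.\qedhere
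\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By \eqref{mu},
\[
\limsup_{t\to\infty}|\mu(t)-\alpha-1|\le\alpha\Lambda/\Lambda_*<\alpha.
\]
So parts (a) and (b) of Lemma~\ref{split} apply to every balanced sequence.

Let $u_k=u[x]$, $x=x(r_k)$, be the symmetric ring of Proposition~\ref{exist}. Since $F$ is invariant under rotations and $x$ is critical, $\mathcal K\subset\ker D^2F(x)$. By Lemma~\ref{split}, the kernel equals $\mathcal K$ and the index is $k+N-2$. For $v=(\Theta x_j)_j$ we have $\xi_v=-\Theta y\cdot\nabla u_k$. Thus Lemma~\ref{spec} gives (i) and (ii).

Let $\tilde u_k=u[q]$ be any ring. Then $\max_j|q_j-\tilde x_j|\to0$, where $\tilde x=x(\tilde r_k)$ and $\tilde r_k=\bar r_k+o(k)$. Choose $R\in SO(N)$ minimizing $\sum_j|Rq_j-\tilde x_j|^2$. The minimum is $o(k)$, so $\sum_j|(R-\mathrm{Id})\tilde x_j|^2=o(k)$. For any matrix $B$,
\[
\sum_j|Bn_j|^2=\frac k2\bigl(|Bn_1|^2+|Bn_1^\perp|^2\bigr)\ge\frac k2\max_j|Bn_j|^2.
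\]
Hence $\max_j|Rq_j-\tilde x_j|\to0$, and $Rq$ is a balanced critical point of $F$. Minimality gives $\sum_j\Theta Rq_j\cdot n_j=0$ for all skew-symmetric $\Theta$, that is, $Rq\in\mathcal K^\perp$. Also $x\in\mathcal K^\perp$. So we can write $v=Rq-x=v_++v_-$ with $v_\pm\in\mathcal V_\pm$. The configurations $x+tv$ are balanced, uniformly for $t\in[0,1]$, and
\begin{align*}
0&=\bigl(DF(Rq)-DF(x)\bigr)[v_+-v_-]\\
&=\int_0^1\bigl(D^2F(x+tv)[v_+,v_+]-D^2F(x+tv)[v_-,v_-]\bigr)\,dt.
\end{align*}
By Lemma~\ref{split}, $v_+=v_-=0$. Thus $Rq=x$ and $\tilde u_k=u_k\circ R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $v=n$ we have $\lambda_j=1$, $\tau_j=0$, $z_j=0$ and $\ell_j=s_k$. So under (H) alone, \eqref{form} and \eqref{sizes} give
\begin{equation}\label{Fpp}
\mathcal F''(r)=\frac{kTs_k^2}d\Bigl(\mu(r)-\alpha\ln r+o(\ln r)\Bigr)\qquad\text{for }|r-\bar r_k|\le\eta_kk.
\end{equation}
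By \eqref{mu}, $|\mu(r)|\le(\alpha\Lambda_s/\Lambda_*+o(1))\ln r$. Hence $\mathcal F''<0$ on this interval. By \eqref{sign}, $\mathcal F'$ has exactly one zero $r_k$ in $S_k$. In view of Lemma~\ref{centres}, this proves existence and uniqueness.

Let $\xi\in H_s\cap H^1(\R^N)$ satisfy $L_k\xi=0$. By Lemma~\ref{spec} and \eqref{DF}, $\xi=\xi_v$ with $v\in\ker D^2F(x(r_k))$ and $v_j=-M_j^{-1}\int\xi Y_j$. By symmetry, $v=tn$ for some $t\in\R$. Then $t^2\mathcal F''(r_k)=0$, so $\xi=0$.
\end{proof}

\section{Existence of degenerate solutions}

By \eqref{mu}, a short ripple in $V$ placed at the radius of the ring changes $\mu$. We will use it to bring $\mu$ down to about $1$, or up to about $\alpha\ln r$. The radius itself depends on the ripple, and ripples for different $k$ influence one another. We therefore determine all positions and heights at once by a fixed point argument.

\begin{proof}[Proof of Theorem~\ref{th3}]
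Extend $P_0$ to a smooth nonnegative function which vanishes near $0$. For $i\ge1$, we approximate $(\Lambda_*+1/i)\operatorname{sign}m''$ and find $\zeta_i\in C_c^\infty(\R)$ such that
\[
\|\zeta_i\|_\infty\le\Lambda_*+\frac1i,\qquad\frac1{2A}\int\zeta_im''=\alpha+2\beta_i\quad\text{with }\beta_i>0.
\]
Let $h(r)=-r^{-\alpha-2}$ in case (i), and $h(r)=r^{-\alpha-2}\ln r$ in case (ii). Take large integers $k_i$ with $k_{i+1}\ge2k_i$ and $\operatorname{supp}\zeta_i\subset[-k_i,k_i]$. Put
\[
J_i=[\bar r_{k_i}-k_i,\bar r_{k_i}+k_i],\qquad\Pi=\prod_{i\ge1}\bigl(J_i\times[0,1]\bigr).
\]
To a point $(\rho_i,\vartheta_i)_i\in\Pi$ we associate $V=1+P_0+P_1$, where
\[
P_1(t)=\sum_i\vartheta_i\,h(\rho_i)\,\zeta_i(t-\rho_i).
\]
The $i$-th term is supported in $|t-\bar r_{k_i}|\le2k_i$. Since $\bar r_k\sim\frac\alpha{2\pi}k\ln k$, it lies at distance at least $\bar r_{k_i}/3$ from the others. So $V$ is smooth, $V\ge\frac12$, $|P_1|\le C|h|$ and $\limsup_{t\to\infty}|P_1/h|\le\Lambda_*$. The constant $C$ depends neither on the point of $\Pi$ nor on the choice of the $k_i$. The estimates of Sections 2 and 3 are thus uniform in all these choices. By \eqref{mu}, as $k_i\to\infty$,
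\begin{equation}\label{mui}
\mu(\rho_i)=\begin{cases}\alpha+1-\vartheta_i(\alpha+2\beta_i)+o(1)&\text{in case (i)},\\
\bigl(\vartheta_i(\alpha+2\beta_i)+o(1)\bigr)\ln\rho_i&\text{in case (ii)}.\end{cases}
\end{equation}

For $k=k_i$, let $f_i=\mathcal F'(\rho_i)$. In case (i), let $-G_i$ be the $(k+N-1)$-th eigenvalue, in increasing order, of the restriction of $D^2F(x(\rho_i))$ to $\mathcal K^\perp$. In case (ii), let $G_i=\mathcal F''(\rho_i)$. The series for $P_1$ converges uniformly, so $V\in L^\infty$ depends continuously on the point of $\Pi$ in the product topology. By Lemma~\ref{nonlin} and \eqref{DF}, $f_i$ and $G_i$ are continuous on $\Pi$.

We now fix each $k_i$ so large, in terms of $\beta_i$, that the following two properties hold on all of $\Pi$.
\begin{itemize}
\item[(1)] $f_i>0$ if $\rho_i$ is the left endpoint of $J_i$, and $f_i<0$ if it is the right endpoint.
\item[(2)] If $f_i=0$, then $G_i<0$ when $\vartheta_i=0$, and $G_i>0$ when $\vartheta_i=1$.
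\end{itemize}
Property (1) comes from \eqref{sign}. If $f_i=0$, then $|\rho_i-\bar r_{k_i}|\le\eta_{k_i}k_i$, so $x(\rho_i)$ is balanced. Property (2) then follows from \eqref{mui}, by Lemma~\ref{split} in case (i) and by \eqref{Fpp} in case (ii).

Let $\pi_J$ denote the nearest point projection onto an interval $J$. The map
\[
(\rho_i,\vartheta_i)_i\mapsto\bigl(\pi_{J_i}(\rho_i+f_i),\ \pi_{[0,1]}(\vartheta_i-G_i)\bigr)_i
\]
sends the compact convex set $\Pi$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point. At this point, (1) forces $f_i=0$ for all $i$, and then (2) forces $G_i=0$ for all $i$. For the corresponding $V$, the functions $u_{k_i}=u[x(\rho_i)]$ form a symmetric ring.

In case (i), $D^2F(x(\rho_i))$ has $\mathcal K$ in its kernel and is degenerate on $\mathcal K^\perp$. By Lemma~\ref{spec}, $\dim\ker L_{k_i}>2N-3$. Since $\Lambda_s=0$, these are the solutions of Theorem~\ref{th2} for large $i$.

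In case (ii), \eqref{rad} gives $\bar c(\rho_i)=\bar c'(\rho_i)=0$. Differentiating \eqref{proj} in $r$, we see that $\xi_n=\partial_ru[x(r)]|_{r=\rho_i}$ lies in $H_s\cap\ker L_{k_i}$. It is nonzero by \eqref{DF}.

By construction, $\Lambda\le\Lambda_*$ in case (i) and $\Lambda_s\le\Lambda_*$ in case (ii). Theorems~\ref{th1} and~\ref{th2} show that these are equalities.
\end{proof}

\begin{remark}
By \eqref{om}, these solutions satisfy $\|\omega\|_{H^1}^2\le Ck\e^{1+2\sigma}$, which tends to zero if $\alpha\ge1$. So for $\alpha>1$ they have all the properties listed in Theorem A. In case (i) they are, by uniqueness, the solutions constructed in \cite{WY}. In case (ii) we do not claim that they are the ones selected there by maximizing the reduced energy.
\end{remark}

\end{document}
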